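\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SSS}{\mathcal S}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fred}{\operatorname{Fred}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Mat}{\mathrm M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
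\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Fredholm operators in the Weyl-H\"ormander calculus]{Classical Limits and Homotopy Classification of Fredholm Operators in the Weyl-H\"ormander calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing
\begin{abstract}
The main result is a homotopy classification of the Fredholm operators in the Weyl-H\"ormander calculus of an arbitrary H\"ormander metric $g$. After adding an identity block, every Fredholm system can be deformed through Fredholm systems to an elliptic symbol as Planck's constant decreases from $1$ to $0$. This gives a bijection on stable homotopy classes, and the index is the Fedosov-H\"ormander integral of the limit symbol. The group of classes is the direct sum of $\ZZ$ and the odd $g$-bounded de Rham cohomology of the phase space. Additionally, we obtain the corresponding deformation and index theorem for operators of the critical type $(\rho,\rho)$, $1/2\leq\rho<1$, on closed manifolds.
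\end{abstract}
\maketitle

\section{Introduction}

Since the work of Gelfand \cite{gelfand}, three questions have guided the global theory of pseudodifferential operators: which operators of a given calculus are Fredholm, when two of them are homotopic, and what their index is. The usual answers pass through the principal symbol. This is so in the theorem of Atiyah and Singer \cite{AS}, in its extension by H\"ormander to the type $(\rho,\delta)$ with $1-\rho\leq\delta<\rho$ \cite{horm-ind}, and in the Fedosov-H\"ormander formula on $\RR^n$ \cite{fedosov,hormander,horm3} (see \cite{MS,savin} for some calculi with operator valued symbols). In the Weyl-H\"ormander calculus, Pilipovi\'c and Prangoski \cite{PP} answered the first question for geodesically temperate metrics whose Planck function vanishes at infinity: the Fredholm operators are exactly the elliptic ones. For a general H\"ormander metric, however, there is no principal symbol. Already for $S^0_{0,0}$ and $S^0_{1/2,1/2}$ the algebra is not commutative modulo compact operators, and in general neither of the two properties implies the other (see Remark \ref{examples}).

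We show that the equivalence of Fredholmness and ellipticity nevertheless holds for \emph{every} H\"ormander metric once it is understood up to deformation, and we use this to answer the second and the third question. In Section \ref{sec-K} we prove that the $K$-theory of the operator norm closure of $S(1,g)$ does not change as Planck's constant $t$ runs over the whole interval $[0,1]$. In Section \ref{sec-F} we deduce that a system $a^w$ is Fredholm if and only if, after adding an identity block, $a$ is the end point $a_1$ of a path of symbols such that $a_t^w(x,tD)$ is Fredholm for $0<t\leq1$ and $a_0$ is elliptic. The stable homotopy classes of $a^w$ and $a_0$ determine each other, every class of elliptic symbols occurs, and the index of $a^w$ is the Fedosov-H\"ormander integral of $a_0$ (Theorem \ref{main}). The path is produced by a $K$-theoretic argument and not by a closed formula. In Section \ref{sec-H} we compute the group of stable homotopy classes of Fredholm systems on $\RR^n$:
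\[
\Fred(g)\cong\ZZ\oplus H^1_g\oplus H^3_g\oplus\ldots\oplus H^{2n-1}_g ,
\]
where $H^*_g$ is the cohomology of the real differential forms which satisfy the estimates of $S(1,g)$ (Theorem \ref{classification}). In Section \ref{sec-M} we carry Theorem \ref{main} over to closed manifolds, where it covers the end point $\delta=\rho$ excluded in \cite{horm-ind}. Neither geodesic temperance nor spectral invariance is used.

When the translations act isometrically and continuously on the symbols, as they do for a constant metric, the Weyl product is a deformation in the sense of Rieffel \cite{rieffel-def}. The invariance of $K$-theory is then due to him \cite{rieffel-K}, and its version for the whole field of algebras to Sangha \cite{sangha}. A general H\"ormander metric admits no such action. Our main step is to write every symbol as an integral of symbols belonging to \emph{constant} symplectic metrics. These metrics are parametrised by a solvable Lie group, and the Weyl-H\"ormander algebra turns out to be Morita equivalent to the crossed product of a Rieffel deformation by this group. The Thom isomorphism of Connes \cite{connes-thom} can then be applied.

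\section{Preliminaries}

Let $W=\RR^n\times\RR^n$, with the symplectic form $[(x,\xi),(y,\eta)]=\langle\xi,y\rangle-\langle\eta,x\rangle$, the standard basis $E_1,\ldots,E_{2n}$ and the Euclidean norm $|\cdot|$; we write $\langle T\rangle=(1+|T|^2)^{1/2}$. For a measurable field $X\mapsto g_X$ of positive definite quadratic forms, put $g^\sigma_X(T)=\sup_{S\neq0}[T,S]^2/g_X(S)$ and $U_{X,\varepsilon}=\{Y\,|\,g_X(X-Y)\leq\varepsilon^2\}$. It is a H\"ormander metric if $g\leq g^\sigma$ and there are $C_0,r_0,N_0>0$ such that
\begin{gather*}
(g_X(T)/g_Y(T))^{\pm1}\leq C_0\quad\mbox{when }Y\in U_{X,r_0},\\
(g_X(T)/g_Y(T))^{\pm1}\leq C_0(1+g^\sigma_X(X-Y))^{N_0}\quad\mbox{for all }X,Y\in W.
\end{gather*}
A positive function $M$ is an admissible weight if $M(X)/M(Y)$ obeys bounds of the same two kinds. The constants involved are the structure constants. The Fr\'echet space $S(M,g)$ is defined by the seminorms
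\[
\|a\|^{(k)}_{S(M,g)}=\sup_{l\leq k}\ \sup_{X\in W,\ g_X(T_j)\leq1}M(X)^{-1}|\partial_{T_1}\ldots\partial_{T_l}a(X)|,
\]
and $S(M,g;\Mat_N)$ stands for the $N\times N$ matrices over it. The Planck function is $h_g(X)=\sup_T(g_X(T)/g_X^\sigma(T))^{1/2}$. \emph{Until Section \ref{sec-M}, $g$ is an arbitrary H\"ormander metric.}

Slow variation and a volume count give the usual coverings (cf. \cite[Lemma 18.4.4]{horm3}). For every $\kappa\geq2$ there is $\nu\in\NN$ such that, for all small $\varepsilon>0$, $W$ is covered by a sequence of balls $U_{X_j,\varepsilon}$ for which the family $U_{X_j,\kappa\varepsilon}$ is locally finite and splits into $\nu$ classes of pairwise disjoint sets. For one such covering we fix a partition of unity $\varphi_j\geq0$, bounded in $S(1,g)$, with $\operatorname{supp}\varphi_j\subseteq U_{X_j,2\varepsilon}$. The partial sums of $\sum_j\varphi_j$ are compactly supported, are bounded in $S(1,g)$ and eventually equal $1$ on any compact set.

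We denote by $q$ the geometric mean of $g$ and $g^\sigma$ (written $g^\#$ in \cite{PP,lernerB}). For each $X$ there are linear symplectic coordinates in which $g_X=\sum h_j(dx_j^2+d\xi_j^2)$, $0<h_j\leq1$, and $q_X=\sum(dx_j^2+d\xi_j^2)$. Thus $g\leq q=q^\sigma\leq g^\sigma$. The geometric mean is monotone and homogeneous, so $C^{-1}g_X\leq g_Y\leq Cg_X$ implies $C^{-1}q_X\leq q_Y\leq Cq_X$. For any admissible $M$ there are $C,N_1$ with
\begin{equation}\label{qtemp}
(g_X(T)/g_Y(T))^{\pm1}+(q_X(T)/q_Y(T))^{\pm1}+(M(X)/M(Y))^{\pm1}\leq C(1+q_X(X-Y))^{N_1}
\end{equation}
(cf. \cite[Proposition 2.2.20]{lernerB}). Indeed, let $R=1+q_X(X-Y)$ and split $Y-X=T'+T''$, where $T'$ collects the coordinates with $h_j\leq r_0^2/R$. Then $g_X(T')\leq r_0^2$ and $g_X^\sigma(T'')\leq R^2/r_0^2$. One passes from $X$ to $X+T'$ by slow variation and from there to $Y$ by temperance.

For $0<t\leq1$, let $\Op_t(a)=a^w(x,tD)$ be the operator with kernel
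\[
(2\pi t)^{-n}\int e^{i\langle x-y,\xi\rangle/t}a((x+y)/2,\xi)\,d\xi ,
\]
so that $\Op_1(a)=a^w$. Define $\#_t$ by $\Op_t(a\#_tb)=\Op_t(a)\Op_t(b)$, and put $a\#_0b=ab$. For $0\leq t\leq1$ let $\Lambda_t(a)$ be the operator $u\mapsto a\#_tu$ on $L^2(W)$. This is a $*$-representation, the involution being complex conjugation. We have $\|\Lambda_0(a)\|=\sup|a|$. For $t>0$ we have $\|\Lambda_t(a)\|=\|\Op_t(a)\|$, since $\Op_t$ identifies $L^2(W)$ with the Hilbert-Schmidt operators. The dilation $a\mapsto a(\sqrt t\,\cdot)$ turns $\#_t$ into $\#_1$ and $g$ into $X\mapsto tg_{\sqrt tX}$, a H\"ormander metric with the same structure constants. The composition and boundedness theorems (\cite[Theorems 18.5.4 and 18.6.3]{horm3}; see \cite{deng,lernerB} for the constants) therefore give
\begin{equation}\label{calculus}
\|a\#_tb\|^{(k)}_{S(M_1M_2,g)}\leq C\|a\|^{(l)}_{S(M_1,g)}\|b\|^{(l)}_{S(M_2,g)},\qquad\|\Lambda_t(a)\|\leq C\|a\|^{(l)}_{S(1,g)},
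\end{equation}
for $0\leq t\leq1$, where $C$ and $l$ depend only on $k$, $n$ and the structure constants. On bounded sets of symbols with the topology of $\mathcal C^\infty(W)$, the product is continuous and $\Lambda_t$ is continuous into the weak operator topology; we call this weak continuity. Composition with an affine symplectic map preserves $\#_t$ and $\|\Lambda_t(\cdot)\|$. With $e_Y(X)=e^{i[Y,X]}$,
\begin{equation}\label{character}
a\#_te_Y=a(\cdot+tY/2)\,e_Y .
\end{equation}

A homomorphism of $C^*$-algebras will be called a \emph{$K$-isomorphism} if it induces isomorphisms on $K_0$ and $K_1$. Besides the six-term and Mayer-Vietoris sequences \cite{blackadar}, we use the following facts, none of which requires separability.
\begin{itemize}
\item[$(i)$] If $G$ is a simply connected solvable Lie group, a $G$-equivariant homomorphism $B\to B'$ is a $K$-isomorphism if and only if $B\rtimes G\to B'\rtimes G$ is. This follows by iterating the natural isomorphism $K_j(B)\cong K_{j+1}(B\rtimes\RR)$ of \cite{connes-thom}.
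\item[$(ii)$] For such $G$, the functor $\rtimes G$ is exact, and the regular representation induced by a faithful representation of $B$ is faithful on $B\rtimes G$ \cite{williams}.
\item[$(iii)$] The inclusion of a full corner is a $K$-isomorphism \cite{exel}.
\end{itemize}

\section{Invariance of the $K$-theory of $S(1,g)$ under quantisation}\label{sec-K}

In this section we compare the completions of $(S(1,g),\#_t)$ for different $t$. We will also need certain ideals, so we fix a bounded admissible weight $m$ and work with $S(m,g)$. We begin with the decomposition according to constant metrics.

Let $L$ be the group of the symplectic matrices
\[
\begin{pmatrix}P&0\\ SP&{}^tP^{-1}\end{pmatrix},\qquad P\mbox{ lower triangular with positive diagonal},\quad S={}^tS .
\]
It is simply connected and solvable, and $\mathrm{Sp}(W)=L\cdot\mathrm U(n)$ is an Iwasawa decomposition. Hence $q_X=|s_X^{-1}\cdot|^2$ for some $s_X\in L$. Let $ds$ be a left Haar measure, $\Delta$ the modular function and $|s|$ the Hilbert-Schmidt norm; for symplectic matrices $|s|=|s^{-1}|\geq1$. Both $\Delta$ and the density of $ds$ in the coordinates $(P,S)$ are products of integer powers of the diagonal entries of $P$. So $\Delta^{\pm1}$ is bounded by a power of $|s|$, and $\int_L|s|^{-k}ds<\infty$ for large $k$. Put
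\[
w_s(X)=\sum_{j=1}^{2n}q_X(sE_j)=|s_X^{-1}s|^2\geq1,\qquad s\in L.
\]
These weights are admissible with structure constants independent of $s$. For $r,s\in L$ and large $k$,
\begin{equation}\label{weights}
\begin{gathered}
g_X(sT)\leq q_X(sT)\leq w_s(X)|T|^2,\qquad w_{sr}\leq|r|^2w_s,\qquad|r|^2\leq w_sw_{sr},\\
\int_Lw_s(X)^{-k}ds=\int_L|s|^{-2k}ds<\infty .
\end{gathered}
\end{equation}
For a map $f:L\to\mathcal C^\infty(W)$ define
\[
\|f\|_k=\sup_{s\in L}\|f(s)\|^{(k)}_{S(mw_s^{-k},g)},\qquad(\alpha_rf)(s)=f(sr),\qquad(\tau_Tf)(s)=f(s)(\cdot+sT).
\]
Let $\DD(m)$ be the space of those $f$ for which, for every $k$, $\|f\|_k<\infty$ and $\|\alpha_rf-f\|_k\to0$ as $r\to1$. By \eqref{weights}, it is a Fr\'echet space on which $\alpha$ is a continuous action of $L$. Also by \eqref{weights}, the pointwise integral $f\mapsto\int_Lf(s)ds$ maps $\DD(m)$ continuously into $S(m,g)$.

\begin{lemma}\label{basic}
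$(i)$ $\tau$ is a continuous action of $W$ on $\DD(m)$, and $T\mapsto\tau_Tf$ is smooth for every $f\in\DD(m)$.

$(ii)$ There are real $\theta,\chi_R\in\DD(1)$, $R\geq1$, such that $\int_L\theta(s)ds=1$ and $R(1-\chi_R(s))$ is bounded in $S(w_s,g)$ uniformly in $s$ and $R$.
\end{lemma}

\begin{proof}
$(i)$ If $Y=X+sT$, then $1+q_Y(X-Y)\leq\langle T\rangle^2w_s(Y)$. By \eqref{qtemp}, replacing $g_Y$, $m(Y)$, $w_s(Y)$ by $g_X$, $m(X)$, $w_s(X)$ costs a fixed power of $\langle T\rangle^2w_s(Y)$. The powers of $w_s(Y)$ are absorbed by the decay of $f(s)$. Thus for every $k$ there are $C,l$ with $\|\tau_Tf\|_k\leq C\langle T\rangle^l\|f\|_l$. The generator $(\delta_Tf)(s)=\partial_{sT}f(s)$ satisfies $\|\delta_Tf\|_k\leq|T|\|f\|_{k+1}$. By Taylor's formula, $T\mapsto\tau_Tf$ is smooth with respect to all the seminorms. Finally, $\alpha_r\tau_T=\tau_{rT}\alpha_r$ shows that $\tau_Tf\in\DD(m)$.

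$(ii)$ The functions $v_s=\sum_jw_s(X_j)\varphi_j$ are comparable to $w_s$ and bounded in $S(w_s,g)$, uniformly in $s$. As $r\to1$, $w_{sr}/w_s\to1$ uniformly in $s$ and $X$. So $v_{sr}-v_s\to0$ in $S(w_s,g)$ uniformly in $s$. Hence $\chi_R(s)=e^{-v_s/R}$ defines an element of $\DD(1)$. The bound on $R(1-\chi_R(s))$ follows from $1-e^{-u}\leq u$ and $u^je^{-u}\leq C_ju$ for $u\geq0$, $j\geq1$. The symbol $c=\int_L\chi_1(s)ds\in S(1,g)$ is bounded from below by $\int_Le^{-C|s|^2}ds>0$, and we take $\theta=\chi_1/c$.
\end{proof}

\begin{lemma}\label{lipschitz}
For admissible $M_1,M_2$ and $k\in\NN$ there are $C,l$, depending only on $k$, $g$ and the structure constants of the weights, such that
\[
\|a\#_tb-a\#_{t'}b\|^{(k)}_{S(M_1M_2,g)}\leq C|t-t'|\,\|a\|^{(l)}_{S(M_1,g)}\|b\|^{(l)}_{S(M_2,g)},\qquad t,t'\in[0,1].
\]
\end{lemma}

\begin{proof}
By weak continuity we may assume $a,b\in\mathcal C_c^\infty(W)$. Then $a=\int_La_s\,ds$ in $\SSS(W)$, where $a_s=\theta(s)a$. Differentiating the Weyl product in $t$ and writing the Poisson tensor in the symplectic basis $sE_1,\ldots,sE_{2n}$, we obtain
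\[
\partial_t(a_s\#_tb)=\frac1{2i}\sum_{j=1}^n\left(\partial_{sE_{n+j}}a_s\,\#_t\,\partial_{sE_j}b-\partial_{sE_j}a_s\,\#_t\,\partial_{sE_{n+j}}b\right).
\]
By \eqref{weights}, each derivative $\partial_{sE_j}$ multiplies the weight by $w_s^{1/2}$. For every $p$, \eqref{calculus} therefore bounds the right hand side in $S(M_1M_2w_s^{-p},g)$ by seminorms of $a$ and $b$, uniformly in $s$ and $t$. Take $p$ large and integrate over $L$.
\end{proof}

Let $I$ be either $[0,1]$ or one of its points. By Lemma \ref{lipschitz}, $\mathcal C(I;S(m,g))$ is a $*$-algebra under $(a\#b)_t=a_t\#_tb_t$. It acts on $\HH_I=\bigoplus_{t\in I}L^2(W)$ by $\bigoplus_t\Lambda_t(a_t)$, and we denote its norm closure by $A_I(m)$. This is an ideal of the unital $C^*$-algebra $A_I=A_I(1)$.

In the same way, with the product taken for each $s$ separately, $\mathcal C(I;\DD(m))$ is a $*$-algebra. We denote by $D_I$ its closure in the $C^*$-algebra of bounded continuous functions $L\to A_I(m)$. Both $\alpha_r$ and $\tau_T$ are isometric $*$-automorphisms, so $\alpha$ and $\tau$ extend to strongly continuous actions on $D_I$.

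We omit the subscript when $I=[0,1]$ and write $A_t(m)$, $D_t$, etc. when $I=\{t\}$. Thus $A_1$ is the norm closure of $\{a^w\,|\,a\in S(1,g)\}$ and $A_0$ is the uniform closure of $S(1,g)$. The evaluations at $t$ are surjective homomorphisms, all denoted by $\ev_t$. Put $J_t=\{\psi\in\mathcal C[0,1]\,|\,\psi(t)=0\}$. A bar over a product of spaces denotes the closed linear span.

The next lemma reflects the fact that $D_t$ is a Rieffel deformation of $D_0$. That such a deformation does not change the crossed product is due to Kasprzak \cite{kasprzak} (see also \cite{neshveyev,sangha}). We give a direct proof in our setting.

\begin{lemma}\label{untwist}
Let $B=D_0\rtimes_\tau W$. There are $\mathcal C(I)$-linear isomorphisms $D_I\rtimes_\tau W\cong\mathcal C(I;B)$ which commute with the evaluations.
\end{lemma}

\begin{proof}
On $\bigoplus_{s\in L}L^2(W)$ put $\pi_t(f)=\bigoplus_s\Lambda_t(f(s)\circ s)$, $f\in\DD(m)$. Let $\mathsf U_T$ act by $u\mapsto u(\cdot+T)$ on every summand. Then $(\bigoplus_{t\in I}\pi_t,\mathsf U)$ is a covariant representation of $(D_I,\tau)$ which is faithful on $D_I$. By the Fourier transform, the regular representation it induces is the direct integral of the pairs $(\bigoplus_t\pi_t,e_Y\mathsf U)$, $Y\in W$. These pairs are all unitarily equivalent, because the unitary $u\mapsto u\#_te_Y$ commutes with $\pi_t$ and, by \eqref{character}, conjugates $\mathsf U_T$ to $e_Y(T)\mathsf U_T$. Hence our pair represents $D_I\rtimes W$ faithfully, and we identify this algebra with its image.

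Write $F\in\mathcal C_c^\infty(W;\DD(m))$ as $F(Y)=\int\check F(T)e_Y(T)dT$ and put $\Pi F=\int\pi_0(\check F(T))\mathsf U_TdT$. The map $\Pi:\mathcal C_c^\infty(W;\DD(m))\to B$ is continuous and has dense range. For $u=\int\hat u(Y)e_YdY\in\SSS(W)$, regarded as an element of the summand $s$,
\[
(\Pi F)u(X)=\int F(Y)(s)(sX)\,\hat u(Y)e_Y(X)\,dY .
\]
For scalar $\phi\in\mathcal C_c^\infty(W)$ let $\phi(\mathsf U)=\int\check\phi(T)\mathsf U_TdT$. Comparing the last formula with \eqref{character} gives
\[
\pi_t(f)\phi(\mathsf U)=\Pi\,\Theta_t(\phi\otimes f),\qquad\mbox{where }(\Theta_tF)(Y)=\tau_{tY/2}F(Y).
\]
By Lemma \ref{basic}, $\Theta_t$ is a continuous one-parameter group of automorphisms of $\mathcal C_c^\infty(W;\DD(m))$. The elementary tensors span a dense subspace of the latter. Consequently $D_t\rtimes W$, which is the closed span of the operators $\pi_t(f)\phi(\mathsf U)$, equals $B$ for every $t$. Moreover, $t\mapsto\pi_t(f_t)\phi(\mathsf U)$ is norm continuous for $f\in\mathcal C([0,1];\DD(m))$. So $D\rtimes W$ is a closed $\mathcal C[0,1]$-submodule of $\mathcal C([0,1];B)$ which maps onto every fibre. By a partition of unity it is the whole algebra.
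\end{proof}

We now recover $A_I(m)$ from $D_I$. The bimodule below is of the kind that Rieffel attaches to a proper action \cite{rieffel-proper}. On $L^2(L;\HH_I)$ consider the covariant pair
\[
(\pi(f)u)(s)=f(s)u(s),\qquad(\mathsf R_ru)(s)=\Delta(r)^{1/2}u(sr).
\]
It is the regular representation of $(D_I,\alpha)$ induced by $f\mapsto f(1)$. Left translation by $s$ shows that it is equivalent to the one induced by $f\mapsto f(s)$. These evaluations are jointly faithful, so $D_I\rtimes_\alpha L$ acts faithfully on $L^2(L;\HH_I)$.

\begin{lemma}\label{morita}
For $f\in\mathcal C(I;\DD(m))$, the formula $(V_fu)(s)=f(s)u$ defines a bounded operator $V_f:\HH_I\to L^2(L;\HH_I)$. The norm closure $\EE_I$ of the space of these operators satisfies
\[
\EE_IA_I(m)\subseteq\EE_I,\qquad\overline{\EE_I^*\EE_I}=A_I(m),\qquad\overline{\EE_I\EE_I^*}=D_I\rtimes_\alpha L .
\]
\end{lemma}

\begin{proof}
The integrals of $(\bar f\#f')(s)$ over compact subsets of $L$ are bounded in $\mathcal C(I;S(m,g))$ by \eqref{weights}. For each $t$ they converge in $\mathcal C^\infty(W)$ as the subsets exhaust $L$. By \eqref{calculus} and weak continuity, $V_f$ is bounded and
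\[
V_f^*V_{f'}=\int_L(\bar f\#f')(s)\,ds\in\mathcal C(I;S(m,g)).
\]
This applies also with $m=1$. By Lemma \ref{basic} $(ii)$, \eqref{calculus} and \eqref{weights},
\[
1-V_{\chi_R}^*V_\theta=\int_L(1-\chi_R(s))\#\theta(s)\,ds=O(1/R)\quad\mbox{in }\mathcal C(I;S(1,g)).
\]
For $a,b\in\mathcal C(I;S(m,g))$, both $\chi_R\#a$ and $\theta\#b$ belong to $\mathcal C(I;\DD(m))$, and
\[
V_{\chi_R\#a}^*V_{\theta\#b}=a^*V_{\chi_R}^*V_\theta\,b\to a^*b\quad\mbox{as }R\to\infty .
\]
The products $a^*b$ span a dense subspace of $A_I(m)$, which proves the second assertion. The first one follows from $V_fa=V_{f\#a}$.

For the third one, let $u\in\mathcal C_c(L;\HH_I)$. Then $V_fV_{f'}^*u(s)=\int_Lf(s)f'(sr)^*u(sr)dr$, that is
\[
V_fV_{f'}^*=\int_L\pi(k_{f,f'}(r))\mathsf R_r\,dr,\qquad k_{f,f'}(r)=\Delta(r)^{-1/2}f\,\alpha_r(f'^*)\in D_I .
\]
The symbols $f(s)\#\overline{f'(sr)}$ are bounded in $S((w_sw_{sr})^{-p},g)$, uniformly in $s$, $r$, $t$, for every $p$. Since $w_sw_{sr}\geq|r|^2$, the continuous function $k_{f,f'}$ decays faster than any power of $|r|$. In particular it belongs to $L^1(L;D_I)$. It remains to show that the closed span $\mathcal N$ of these functions is all of $L^1(L;D_I)$.

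We claim that $\phi k_{f,f'}\in\mathcal N$ for every real $\phi\in\mathcal C_c(L)$. Give $L$ a left invariant Riemannian distance $d_L$. Let $\varepsilon>0$, and let $R$ be so large that $\operatorname{supp}\phi\subseteq\{d_L(\cdot,1)\leq R\}$. Choose $\eta>0$ such that $|\phi(zr)-\phi(r)|\leq\varepsilon$ for all $r$ whenever $d_L(z,1)\leq2\eta$. Take a maximal $\eta$-separated set $\{s_\mu\}$ in $L$ and a uniformly Lipschitz partition of unity $\beta_\mu\geq0$ supported in the balls of radius $2\eta$ about the $s_\mu$. By a volume count, the indices split into finitely many classes $\Gamma_i$ within each of which the distances exceed $2R+4\eta$. The functions
\[
\psi_i(s)=\sum_{\mu\in\Gamma_i}\beta_\mu(s),\qquad\psi'_i(s)=\sum_{\mu\in\Gamma_i}\phi(s_\mu^{-1}s)
\]
are bounded and uniformly continuous, so multiplication by them preserves $\DD(m)$. We have
\[
\sum_ik_{\psi_if,\psi_i'f'}(r)(s)=\Phi(s,r)\,k_{f,f'}(r)(s),\qquad\Phi(s,r)=\sum_i\psi_i(s)\psi_i'(sr).
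\]
Everywhere $|\Phi|\leq\sup|\phi|$. If $d_L(r,1)\leq R$, the separation gives $\Phi(s,r)=\sum_\mu\beta_\mu(s)\phi(s_\mu^{-1}sr)$, which differs from $\phi(r)$ by at most $\varepsilon$. Hence the distance from $\phi k_{f,f'}$ to $\mathcal N$ is at most
\[
\varepsilon\|k_{f,f'}\|_{L^1}+\sup|\phi|\int_{d_L(r,1)>R}\|k_{f,f'}(r)\|\,dr ,
\]
and the claim follows. For each fixed $r$, the values $k_{f,f'}(r)$ span a dense subspace of $D_I$. By the claim and a partition of unity on $L$, $\mathcal N$ contains $\mathcal C_c(L;D_I)$.
\end{proof}

We can now prove the theorem on which the rest of the article is based.

\begin{theorem}\label{Kinv}
Let $g$ be a H\"ormander metric and $m$ a bounded admissible weight. For every $t\in[0,1]$, the map $\ev_t:A(m)\to A_t(m)$ is a $K$-isomorphism with kernel $\overline{J_tA(m)}$. In particular, $K_j(A_1(m))\cong K_j(A_0(m))$ canonically, $j=0,1$.
\end{theorem}

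\begin{proof}
By Lemma \ref{untwist}, $D\rtimes W\to D_t\rtimes W$ is the evaluation $\mathcal C([0,1];B)\to B$, which is a $K$-isomorphism. We apply the Thom isomorphism first to $W$ and then to $L$. It shows that $D\to D_t$, and then $D\rtimes L\to D_t\rtimes L$, are $K$-isomorphisms. By Lemma \ref{morita},
\[
\begin{pmatrix}A_I(m)&\EE_I^*\\ \EE_I&D_I\rtimes L\end{pmatrix}
\]
is a $C^*$-algebra on $\HH_I\oplus L^2(L;\HH_I)$ in which both diagonal corners are full. Restriction to the summand $t$ maps the algebra for $[0,1]$ to the algebra for $\{t\}$. It is a $K$-isomorphism on the lower corner, hence on the whole algebra, hence on the upper corner.

Let $\mathcal J$ be the kernel of $D\to D_t$; it contains $\mathcal J'=\overline{J_tD}$. By exactness and Lemma \ref{untwist}, $\mathcal J\rtimes W=\overline{J_t\mathcal C([0,1];B)}=\mathcal J'\rtimes W$. So $(\mathcal J/\mathcal J')\rtimes W=0$ and $\mathcal J=\mathcal J'$. By exactness again, the kernel of $D\rtimes L\to D_t\rtimes L$ is $\overline{J_t(D\rtimes L)}$. If $a\in A(m)$ and $a_t=0$, then $\EE a\EE^*$ lies in this kernel. Therefore $\EE^*\EE a\EE^*\EE\subseteq\overline{J_tA(m)}$, and so $a\in\overline{J_tA(m)}$.
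\end{proof}

\section{Fredholm operators and their classical limits}\label{sec-F}

Our aim here is to translate Theorem \ref{Kinv} into a statement about individual operators.

\begin{definition}
A symbol $a\in S(1,g;\Mat_N)$ is \emph{elliptic} if $|\det a|$ is bounded away from zero outside a compact set. It is \emph{Fredholm} if $a^w$ is Fredholm on $L^2(\RR^n;\CC^N)$. A \emph{Fredholm deformation} is a continuous path $(a_t)_{0\leq t\leq1}$ in $S(1,g;\Mat_N)$ such that $a_t^w(x,tD)$ is Fredholm for $0<t\leq1$ and $a_0$ is elliptic. If $a_1=a\oplus1_k$, where $1_k$ is the identity matrix of size $k\geq 0$, we call $a_0$ a \emph{classical limit} of $a^w$.
\end{definition}

Two Fredholm (resp. elliptic) symbols are \emph{stably homotopic} if, after adding identity blocks, they are joined by a continuous path of Fredholm (resp. elliptic) symbols in some $S(1,g;\Mat_N)$. We denote the sets of classes, equipped with the direct sum, by $\Fred(g)$ and $\Ell(g)$.

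\begin{lemma}\label{compact}
There is an admissible weight $m_0$ which vanishes at infinity. The ideal $\KK_I=A_I(m_0)$ is the closure of $\mathcal C(I)\otimes\mathcal C_c^\infty(W)$; in particular, it does not depend on $g$.
\end{lemma}

\begin{proof}
Let $d$ be the geodesic distance of the smooth metric $\sum_j\varphi_jg_{X_j}$, which is equivalent to $g$. By slow variation, the $d$-balls of some fixed radius are contained in the compact sets $U_{X,r_0}$. So $d$ is complete, and $d(0,X)\to\infty$ as $X\to\infty$ by the Hopf-Rinow theorem. Measuring the segment from $X$ to $Y$, we see that $d(X,Y)$ is bounded for $Y\in U_{X,r_0}$ and is always at most $C(1+g_X^\sigma(X-Y))^{(N_0+1)/2}$. Thus $m_0=(1+d(0,\cdot))^{-1}$ is admissible. For $a\in S(m_0,g)$, the partial sums of $\sum_j\varphi_ja$ converge to $a$ in $S(1,g)$, which gives the second assertion.
\end{proof}

It follows that $\KK_0=\mathcal C_0(W)$ and that, for $t>0$, $\Op_t$ identifies $\KK_t$ with the compact operators on $L^2(\RR^n)$. Put $Q_I=A_I/\KK_I$. For $t>0$, $Q_t$ is a unital $C^*$-subalgebra of the Calkin algebra, while $Q_0$ is one of $\mathcal C_b(W)/\mathcal C_0(W)$. So a matrix symbol $a$ is invertible over $Q_t$, $t>0$, exactly when $\Op_t(a)$ is Fredholm, and over $Q_0$ exactly when it is elliptic. The symbols are dense and the invertible elements form an open set, so paths of invertible elements can be replaced by polygonal paths of symbols. Hence
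\begin{equation}\label{groups}
\Fred(g)=K_1(Q_1),\qquad\Ell(g)=K_1(Q_0).
\end{equation}

The following lifting lemma is standard.

\begin{lemma}\label{lifting}
Let $Q$ be a unital $C^*$-algebra with a unital homomorphism from $\mathcal C[0,1]$ into its centre. Let $Q_t=Q/\overline{J_tQ}$, and let $\PP\subseteq Q$ be a dense subspace.

$(i)$ A matrix $x$ over $Q$ is invertible if and only if every $x_t$ is invertible.

$(ii)$ Fix $t$ and assume that $K_1(Q)\to K_1(Q_t)$ is onto. If $x_t$ is invertible, then there are $k$, finitely many $\psi_i\in J_t$ and matrices $c_i$ over $\PP$ such that $(x\oplus1_k)+\sum\psi_ic_i$ is invertible.
\end{lemma}

\begin{proof}
If $x$ is not invertible, some pure state vanishes on $x^*x$ or on $xx^*$. Then $x$ is not invertible in the corresponding irreducible representation, which factors through one of the fibres. This proves $(i)$.

In $(ii)$, there are $k$ and an invertible $y$ such that $y_t^{-1}(x_t\oplus1_k)$ lies in the identity component of the invertible matrices over $Q_t$. This element is a product of exponentials, so it has an invertible lift. We may therefore assume $y_t=x_t\oplus1_k$. Now $y-(x\oplus1_k)$ is a limit of sums $\sum\psi_ic_i$, and any close enough sum will do.
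\end{proof}

For a matrix valued function $u$, on the set where it is invertible, put
\[
\omega_k(u)=-(-2\pi i)^{-k}\frac{(k-1)!}{(2k-1)!}\,\tr\,(u^{-1}du)^{2k-1},\qquad k=1,\ldots,n.
\]
We orient $W$ by $dx_1\wedge d\xi_1\wedge\ldots\wedge dx_n\wedge d\xi_n$. The Fedosov-H\"ormander formula \cite[Theorem 19.3.1]{horm3} states that $\ind b^w=\int_{|X|=R}\omega_n(b)$ for large $R$, if $b$ is an elliptic symbol of order zero for the Shubin metric $\langle X\rangle^{-2}|dX|^2$. We arrive at the first of our two main results.

\begin{theorem}\label{main}
Let $g$ be a H\"ormander metric and $a\in S(1,g;\Mat_N)$.
\begin{itemize}
\item[$(i)$] The operator $a^w$ is Fredholm if and only if it has a classical limit.
\item[$(ii)$] If $a$ is elliptic, there is a Fredholm deformation with $a_0=a\oplus1_k$ for some $k$.
\item[$(iii)$] Passing to a classical limit is a well defined isomorphism $\Fred(g)\to\Ell(g)$.
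\item[$(iv)$] If $a_0$ is a classical limit of $a^w$, then for all large $R$
\[
\ind a^w=\int_{|X|=R}\omega_n(a_0).
\]
\end{itemize}
Assertions $(i)$--$(iii)$ remain true when Fredholm operators are replaced by invertible ones, and elliptic symbols by symbols with $\inf_W|\det a|>0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{Kinv} with $m=1$ and with $m=m_0$. By the five lemma, $\ev_t:Q\to Q_t$ is a $K$-isomorphism. Its kernel is $\overline{J_tQ}$, because $\KK\to\KK_t$ is onto. By Lemma \ref{lifting} $(i)$, the Fredholm deformations are precisely the continuous paths of symbols which are invertible over $Q$.

Now apply Lemma \ref{lifting} $(ii)$ to the constant path $a$, with $\PP$ the image of $\mathcal C([0,1];S(1,g))$. For $t=1$ this gives the nontrivial implication in $(i)$, and for $t=0$ it gives $(ii)$. By \eqref{groups}, the map in $(iii)$ is $\ev_{0*}\circ\ev_{1*}^{-1}$. The last assertion follows in the same way, with $A$ in place of $Q$.

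For $(iv)$ we argue as in the deformation proofs of the index theorem \cite{connes-book,ENN}. Let $\partial:K_1(Q_I)\to K_0(\KK_I)$ be the index map. By its naturality,
\begin{equation}\label{indexmap}
\ind a_1^w=\ev_{1*}\ev_{0*}^{-1}\partial[a_0],
\end{equation}
where the evaluations are now those of $\KK$. They do not depend on $g$, by Lemma \ref{compact}. Suppose $a_0$ is invertible for $|X|\geq R-1$. Then $\partial[a_0]\in K_0(\mathcal C_0(W))$ is the difference class of $(\CC^{N+k},\CC^{N+k},a_0)$, which is determined by the restriction of $a_0$ to $|X|\leq R$. Let $b(X)=a_0(\gamma(|X|)X/|X|)$, where $\gamma$ is smooth, nondecreasing, eventually constant, and equal to the identity on $[0,R]$. The constant path $b$ is a Fredholm deformation for the Shubin metric, and $\partial[b]=\partial[a_0]$. Applying \eqref{indexmap} to both metrics gives
\[
\ind a^w=\ind b^w=\int_{|X|=R}\omega_n(a_0),
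\]
where we used that $\omega_n(b)$ is closed on $|X|\geq R$.
\end{proof}

\begin{remark}
If $h_g$ vanishes at infinity, the constant path at an elliptic symbol is a Fredholm deformation, by the usual parametrix argument (cf. \cite[Section 4]{PP}). In the setting of \cite{PP}, a Fredholm operator thus has its own symbol as a classical limit. Operators with symbols in $S(M,g;\Mat_N)$ acting between the Sobolev spaces $H(M_1,g)$ and $H(M_1/M,g)$ of Bony and Chemin \cite{bon-che} reduce to the case treated here. One composes them on both sides with the invertible order reductions of \cite[Corollary 2.6.16]{lernerB}.
\end{remark}

\begin{remark}\label{examples}
In general both the deformation and the identity block are needed. Let $g$ be Euclidean, $n\geq2$ and $z=x_1+i\xi_1$. The symbols $p_0=2e^{-|z|^2}$ and $p_1=2(2|z|^2-1)e^{-|z|^2}$ quantise to the projections onto the first two Hermite functions in the variable $x_1$. These projections have infinite rank. So $1-p_0/2$ is not elliptic, but its quantisation is invertible. On the other hand, $1-p_0-ip_1$ is bounded away from zero, but its quantisation has an infinite dimensional kernel. Finally, with $X'$ denoting the remaining variables, the scalar symbol $1+(z/\langle z\rangle-1)2^{n-1}e^{-|X'|^2}$ is Fredholm of index $1$. It has no scalar classical limit, because $\omega_n$ vanishes on scalar functions.
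\end{remark}

\section{The homotopy invariants}\label{sec-H}

Theorem \ref{main} reduces the classification to a commutative problem, which we now solve. Let $\Omega^k_g$ be the space of real $k$-forms $\omega$ on $W$ such that, for every $l\in\NN$,
\begin{equation}\label{forms}
|\partial_{T_1}\ldots\partial_{T_l}\omega_X(S_1,\ldots,S_k)|\leq C_l\quad\mbox{whenever }g_X(T_i)\leq1,\ g_X(S_j)\leq1 .
\end{equation}
Let $H^k_g$ be the cohomology of the complex $(\Omega^*_g,d)$. Let $Z$ be the spectrum of $A_0$. It is a compact connected space which contains $W$ as a dense open subset.

The groups $K^*(Z)=K_*(A_0)$ are an instance of the uniform $K$-theory of Engel \cite{engel1}, who studied its Chern character with values in bounded de Rham cohomology \cite{engel2}. Since $W$ is contractible, we will be able to determine the groups themselves, with no change of coefficients. The passage from integer to real coefficients and the transport of mass along a ray, both used below, are familiar from uniformly finite homology (cf. \cite{BW}).

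Take a covering as in Section 2, with $\kappa=3$ and any small $\varepsilon$. Fix $\beta\in\mathcal C_c^\infty(\RR)$, $\beta\geq0$, which is positive exactly on $(-4,4)$. If $\Gamma$ is a subset of one of the $\nu$ classes of indices, then
\[
\psi_\Gamma(X)=\sum_{j\in\Gamma}\beta\left(\varepsilon^{-2}g_{X_j}(X-X_j)\right)
\]
belongs to $S(1,g)$. We call $O_\Gamma=\{z\in Z\,|\,\psi_\Gamma(z)>0\}$ a \emph{basic set}. Its trace on $W$ is a disjoint union of open ellipsoids, on each of which $g$ is uniformly equivalent to a constant metric. If $\Gamma$ is partitioned into finitely many $\Gamma_i$, then $O_\Gamma$ is the disjoint union of the $O_{\Gamma_i}$, because $\psi_\Gamma=\sum\psi_{\Gamma_i}$ and $\psi_{\Gamma_i}\psi_{\Gamma_{i'}}=0$ for $i\neq i'$.

\begin{lemma}\label{cover}
Every finite open covering of $Z$ has a finite refinement by basic sets with multiplicity at most $\nu$. In particular, $Z$ has finite covering dimension and the basic sets form a base of its topology.
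\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_p\in\mathcal C(Z)$ be a partition of unity subordinate to the covering. The $f_i$ are uniform limits of symbols. So, for small $\varepsilon$, they oscillate by less than $1/(2p)$ on every $U_{X,2\varepsilon}$. To each $j$ assign an $i$ with $f_i(X_j)\geq1/p$, and split each of the $\nu$ classes according to $i$. On each of the resulting basic sets, the corresponding $f_i$ is at least $1/(2p)$. These finitely many sets cover $Z$, since $O_\Gamma$ contains the closure of $\bigcup_{j\in\Gamma}U_{X_j,\varepsilon}$. Those which come from the same class are disjoint. For the last assertion, given an open $G\ni z$, refine the covering $\{G,Z\setminus\{z\}\}$.
\end{proof}

\begin{lemma}\label{chern}
The Chern character gives isomorphisms
\[
K^0(Z)\cong\ZZ\oplus\bigoplus_{k=1}^nH_g^{2k},\qquad K^1(Z)\cong\bigoplus_{k=1}^nH^{2k-1}_g .
\]
Up to signs, the second one sends an invertible $u\in S(1,g;\Mat_N)$ to the classes of $\operatorname{Re}\omega_k(u)$. The map $K_0(\mathcal C_0(W))\to K^0(Z)$ is zero.
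\end{lemma}

\begin{proof}
For open $O\subseteq Z$, let $\underline\Omega^k(O)$ consist of the $k$-forms on $O\cap W$ which satisfy \eqref{forms} on the trace of some neighbourhood of each point of $O$. These are fine sheaves, since $Z$ has partitions of unity consisting of symbols. By compactness, $\underline\Omega^k(Z)=\Omega_g^k$. On the trace of a basic set, the homotopy operator of the Poincar\'e lemma, applied on each ellipsoid, preserves \eqref{forms}. So $\underline\Omega^*$ is a resolution of the sheaf $\mathcal R$ of germs of bounded, locally constant real functions on the traces. Therefore $H^k(Z;\mathcal R)=H^k_g$.

Let $\iota:W\to Z$ be the inclusion and $\mathcal T$ the constant sheaf $\RR/\ZZ$ on $W$. The sequence
\[
0\to\ZZ\to\mathcal R\to\iota_*\mathcal T\to0
\]
is exact. Indeed, a section of $\iota_*\mathcal T$ has a lift with values in $[0,1)$. A bounded, locally constant, integer valued function on $O_\Gamma\cap W$ takes finitely many values; it partitions $\Gamma$ into finitely many parts and so extends to a locally constant function on $O_\Gamma$.

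The traces of the basic sets are disjoint unions of convex sets, so the higher direct images of $\mathcal T$ vanish. Hence $H^k(Z;\iota_*\mathcal T)=H^k(W;\mathcal T)=0$ for $k\geq1$. On global sections our sequence is $\ZZ\to\RR\to\RR/\ZZ$, whose last map is onto. The long exact sequence now yields
\begin{equation}\label{cech}
H^k(Z;\ZZ)\cong H^k(Z;\mathcal R)=H^k_g,\qquad k\geq1 .
\end{equation}

In particular, the reduced integral cohomology of $Z$ consists of $\QQ$-vector spaces. This class of groups is stable under kernels, cokernels and extensions. As $Z$ is finite dimensional, the Atiyah-Hirzebruch spectral sequence (see \cite[\S5]{segal}) shows that $\tilde K^0(Z)$ and $K^1(Z)$ are $\QQ$-vector spaces too. For any compact space, the Chern character is an isomorphism $K^*(Z)\otimes\QQ\to H^*(Z;\ZZ)\otimes\QQ$ \cite[Theorem V.3.25]{karoubi}. Together with \eqref{cech}, this gives the two isomorphisms.

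An invertible matrix symbol $u$ is a continuous map $Z\to\mathrm{GL}_N(\CC)$. Pull-back by $u$ maps the de Rham resolution of $\RR$ on this group to the resolution $\underline\Omega^*$ of $\mathcal R$. So the character of $[u]$ is represented by the pull-backs of the universal forms, which are $\pm\operatorname{Re}\omega_k(u)$.

Likewise, the Bott generator of $K_0(\mathcal C_0(W))$ has rank zero and is pulled back by a smooth map $W\to\mathbb S^{2n}$ which is constant outside a compact set. Its character is therefore represented by a compactly supported $2n$-form. It remains to see that such forms are exact in $\Omega_g^*$.

Take a covering as in Section 2, with $\kappa$ large and $\varepsilon$ small. Join two indices when the balls $U_{X_j,\varepsilon}$ meet. This graph is infinite, connected and locally finite, so it contains an infinite path $j_0,j_1,\ldots$ with distinct vertices. Let $\mu_i$ be the $2n$-form of integral $1$ supported in $U_{X_{j_i},\varepsilon}$ which is an affine image of one fixed bump form. By slow variation and the Poincar\'e lemma with compact supports, $\mu_i-\mu_{i+1}=d\eta_i$, where the $\eta_i$ are supported in $U_{X_{j_i},\kappa\varepsilon}$ and satisfy \eqref{forms} uniformly. Then $\sum_i\eta_i\in\Omega_g^{2n-1}$, and its differential is $\mu_0$. Every compactly supported $2n$-form differs from a multiple of $\mu_0$ by the differential of a compactly supported form, so the proof is complete.
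\end{proof}

Our second main result now follows.

\begin{theorem}\label{classification}
Let $g$ be a H\"ormander metric on $\RR^{2n}$. The norm closure $A_1$ of $\{a^w\,|\,a\in S(1,g)\}$ satisfies
\[
K_0(A_1)\cong\ZZ\oplus\bigoplus_{k=1}^nH_g^{2k},\qquad K_1(A_1)\cong\bigoplus_{k=1}^nH_g^{2k-1},
\]
and there is a split exact sequence
\[
0\longrightarrow\bigoplus_{k=1}^nH^{2k-1}_g\longrightarrow\Fred(g)\xrightarrow{\ \ind\ }\ZZ\longrightarrow0 .
\]
If $a^w$ has index zero, its classical limits are stably homotopic to a symbol $u$ with $\inf_W|\det u|>0$. The classes $[\operatorname{Re}\omega_k(u)]\in H^{2k-1}_g$, $k=1,\ldots,n$, do not depend on the choice of $u$. They can take arbitrary values, and they determine $a^w$ up to stable homotopy.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{Kinv} and Lemma \ref{chern}. We have $K_1(\mathcal C_0(W))=0$, and $K_0(\mathcal C_0(W))\to K_0(A_0)$ is zero. So the six-term sequence gives the exact sequence
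\[
0\to K_1(A_0)\to K_1(Q_0)\xrightarrow{\ \partial\ }K_0(\mathcal C_0(W))\to0 .
\]
The remaining assertions follow from this sequence, Theorem \ref{main} $(iii)$, \eqref{indexmap} and Lemma \ref{chern}.
\end{proof}

\begin{remark}
The index alone is never a complete invariant. The space $H^1_g$ consists of the real functions $f$ with $df\in\Omega^1_g$ modulo the bounded ones, and $f=\sum_jd(0,X_j)\varphi_j$, with $d$ as in Lemma \ref{compact}, is a nonzero element of it. For the Euclidean metric all $n$ cohomological invariants are nontrivial: averaging over large cubes shows that a nonzero form with constant coefficients has no bounded primitive.
\end{remark}

\section{Operators of type $(\rho,\rho)$ on closed manifolds}\label{sec-M}

Let $\MM$ be a closed manifold of dimension $n$ and $1/2\leq\rho<1$. All operators act on half-densities. The algebra $\Psi^0_{1/2,1/2}(\MM)$ contains the Heisenberg operators of order zero and, in the contact case, the Toeplitz operators. For these subalgebras, explicit index formulas are known \cite{BdM,vE}. We show that Theorem \ref{main} holds for the whole of $\Psi^0_{\rho,\rho}(\MM)$. Its local model is
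\[
S^\mu_{\rho,\rho}=S(\langle\xi\rangle^\mu,g),\qquad g=\langle\xi\rangle^{2\rho}|dx|^2+\langle\xi\rangle^{-2\rho}|d\xi|^2 .
\]

Let $\PP^\mu$ be the space of families $(P_t)_{0<t\leq1}$ of operators on $\MM$ with the following property. For every chart, not necessarily connected, and all smooth $\phi,\phi'$ compactly supported in it, $\phi P_t\phi'=\Op_t(a_t)$ in the coordinates, for some $a\in\mathcal C([0,1];S^\mu_{\rho,\rho})$.

The usual proof of coordinate invariance applies to these families; we check the continuity in $t$. Let $c(x,y,\xi)$ be an amplitude of order $\mu$ and type $(\rho,\rho)$, compactly supported in $(x,y)$. The operator with kernel $(2\pi t)^{-n}\int e^{i\langle x-y,\xi\rangle/t}c\,d\xi$ is $\Op_t(\Sigma_tc)$, where
\[
\Sigma_tc(x,\xi)=(2\pi)^{-n}\iint e^{i\langle z,\eta\rangle}c(x+z/2,x-z/2,\xi+t\eta)\,dz\,d\eta .
\]
The maps $\Sigma_t$, $0\leq t\leq1$, are equicontinuous into $S^\mu_{\rho,\rho}$ \cite[Chapter 2, Lemma 2.4]{kumano}. Moreover, $\partial_t\Sigma_tc=\frac i2\Sigma_t(\langle\partial_x-\partial_y,\partial_\xi\rangle c)$, and the amplitude on the right is of the same class as $c$. So $\Sigma_t$ is Lipschitz in $t$. Near the diagonal, a change of coordinates amounts to a substitution $\xi\mapsto G(x,y)\xi$ and a smooth factor. Both are independent of $t$, and they preserve the class of amplitudes because $1-\rho\leq\rho$. Away from the diagonal, integration by parts shows that the kernel is smooth, continuous in $t$ and $O(t^\infty)$. Such a kernel has, in any coordinates, a symbol in $\mathcal C([0,1];\SSS(W))$ which vanishes at $t=0$.

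By partitions of unity and Lemma \ref{lipschitz}, it follows that $\PP^0$ is a $*$-algebra and $\PP^{-\rho}$ is an ideal in it. The local symbols $a_0$ define a function $P_0\in S^\mu_{\rho,\rho}(T^*\MM)$. Every operator in $\Psi^0_{\rho,\rho}(\MM)$ occurs as some $P_1$, and every symbol of order zero as some $P_0$. One integration by parts gives $[\phi,\PP^0]\subseteq\PP^{-\rho}$ for $\phi\in\mathcal C^\infty(\MM)$. We call a matrix $P$ over $\PP^0$ a Fredholm deformation if $P_t$ is Fredholm on $L^2$ for $t>0$ and $P_0$ is elliptic.

\begin{theorem}\label{manifold}
Let $\MM$ be a closed manifold and $1/2\leq\rho<1$. After adding an identity block, every Fredholm square matrix over $\Psi^0_{\rho,\rho}(\MM)$ is the end point $P_1$ of a Fredholm deformation, and every elliptic square matrix over $S^0_{\rho,\rho}(T^*\MM)$ is the end point $P_0$ of one. The correspondence $P_1\leftrightarrow P_0$ is a bijection between the stable homotopy classes of Fredholm systems and those of elliptic symbols. The index of $P_1$ is the Atiyah-Singer topological index of the difference class $[P_0]\in K_0(\mathcal C_0(T^*\MM))$.
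\end{theorem}

\begin{proof}
Let $A_I^\MM$ and $\KK^\MM_I$ be the Hausdorff completions of $\PP^0$ and $\PP^{-\rho}$ for $\sup_{t\in I}\|P_t\|$, where $\|P_0\|=\sup|P_0|$. Then $\KK_0^\MM=\mathcal C_0(T^*\MM)$, and $\KK_t^\MM$ consists of the compact operators for $t>0$. The algebra $\mathcal C(\MM)$ is central in $Q^\MM_I=A_I^\MM/\KK_I^\MM$. So every open $U\subseteq\MM$ defines an ideal $Q_I(U)=\overline{\mathcal C_0(U)Q_I^\MM}$.

Suppose first that $U$ is relatively compact in a chart, and regard it also as a subset of $\RR^n$. The weights
\[
m'=\langle\xi\rangle^{-\rho},\qquad m_U=\operatorname{dist}(x,\RR^n\setminus U)+\langle\xi\rangle^{-\rho}
\]
are bounded and admissible; for the second one, use $|x-y|\leq\langle\xi\rangle^{-\rho}g_X(X-Y)^{1/2}$. We claim that, compatibly with the evaluations,
\begin{equation}\label{local}
Q_I(U)\cong A_I(m_U)/A_I(m').
\end{equation}
The left hand side is the quotient of $\overline{\mathcal C_0(U)A_I^\MM\mathcal C_0(U)}$ by $\overline{\mathcal C_0(U)\KK_I^\MM\mathcal C_0(U)}$. By coordinate invariance, the chart identifies these two algebras isometrically with those formed in the same way from $A_I$ and $A_I(m')$. So $Q_I(U)$ is the ideal of $A_I/A_I(m')$ generated by the central subalgebra $\mathcal C_0(U)$. This ideal is contained in the right hand side of \eqref{local}, since $\mathcal C_c^\infty(U)\subseteq S(m_U,g)$.

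Conversely, let $a\in\mathcal C(I;S(m_U,g))$. Take $\phi\in\mathcal C_c^\infty(U)$, $0\leq\phi\leq1$, equal to $1$ where $\operatorname{dist}(x,\RR^n\setminus U)\geq\varepsilon$. Take also $\chi\in\mathcal C_c^\infty(\RR^n)$ equal to $1$ near the origin. Modulo $A_I(m')$, $a-\phi\#a$ equals $(1-\phi(x))(1-\chi(\xi/R))a$. In the seminorms of $S(1,g)$, each derivative of $\phi$ comes with a factor $\langle\xi\rangle^{-\rho}$. Hence, as $R\to\infty$, any fixed seminorm of the last symbol has upper limit at most $C\varepsilon$, with $C$ independent of $\phi$. This proves \eqref{local}.

By \eqref{local}, Theorem \ref{Kinv} and the five lemma, $Q(U)\to Q_t(U)$ is a $K$-isomorphism with kernel $\overline{J_tQ(U)}$ for such $U$. For all open $U,U'$,
\[
Q_I(U\cup U')=Q_I(U)+Q_I(U'),\qquad Q_I(U\cap U')=Q_I(U)\cap Q_I(U').
\]
The Mayer-Vietoris sequence and induction on the number of such sets in a union show that $Q^\MM\to Q_t^\MM$ is a $K$-isomorphism. By a partition of unity, its kernel is $\overline{J_tQ^\MM}$. Lemma \ref{lifting} now gives the deformations and the bijection exactly as in Theorem \ref{main}.

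Finally, $\KK^\MM$ is the $C^*$-algebra of the tangent groupoid \cite[Section II.5]{connes-book}. The kernel of $\ev_0$ on it consists of the norm continuous families of compact operators which tend to $0$ with $t$. This kernel is contractible, so $\ev_0$ is a $K$-isomorphism on $\KK^\MM$. As in \eqref{indexmap}, $\ind P_1$ therefore depends only on the difference class of $P_0$. As in the proof of Theorem \ref{main}, this is also the difference class of an elliptic symbol $b$ which is homogeneous of degree zero for large $|\xi|$. A semiclassical quantisation of $b$ is a Fredholm deformation ending at a classical elliptic operator with principal symbol $b$. The index of that operator is the topological index of $[b]=[P_0]$, by \cite{AS}.
\end{proof}

\end{document}
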